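\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\be}{{\bm e}}
\newcommand{\bg}{{\bm g}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary approach to the universal C*-algebra \\
of the electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent {\bf Abstract.}
Buchholz, Ciolli, Ruzzi and Vasselli showed that commutators of the intrinsic
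vector potential are central whenever the test functions have spacelike
separated supports, and they built a universal C*-algebra of the
electromagnetic field on this fact. A short proof of their result is given.
The algebraic topology in the original argument is replaced by an integration
over time and one gauge transformation on a ball in three-space. The same
computation yields the locality of the universal algebra. An explicit
representation shows that its center is non-trivial. \\[2mm]
{\bf Mathematics Subject Classification.} \ 81T05, 81V10, 46L60 \\[2mm]
{\bf Keywords.} \ intrinsic vector potential, causal commutators,
Poincar\'e lemma, local nets
}

\section{Introduction}

The flux of a closed two-form through a surface depends only on the boundary.
One may therefore ask whether two fluxes of quantum fields commute if their
boundaries are spacelike separated. For linked boundaries, locality gives no
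direct answer, and Roberts found pairs of fields for which they do not commute
\cite{Ro}. Buchholz, Ciolli, Ruzzi and Vasselli proved that these commutators
are always central, and made this one of the defining relations of a universal
C*-algebra of the electromagnetic field \cite{BCRV1}.

Their proof, which is carried over to pairs of fields in
\cite[Sec.~2]{BCRV3}, rests on two Poincar\'e lemmas with control of supports.
The local one is derived from the homotopy invariance of de Rham cohomology and
the cohomology of punctured space. The causal one uses the local one together
with Alexander duality, the universal coefficient theorem and de Rham's
theorem. Poincar\'e duality, applied to loop-shaped regions in
\cite[Lem.~3.1]{BCRV2}, would be another cohomological route.

In this article we obtain what is needed of both lemmas from a single
computation in vector calculus. Its only topological input is that a curl-free
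field on a ball in $\RR^3$, or on the exterior of a ball, is a gradient. The
device of integrating out one coordinate is classical \cite[Sec.~I.4]{BT} and
was applied to the time coordinate of a spacetime by Benini \cite{Be}. The
passage from the lemma to centrality follows \cite{BCRV1,BCRV3} and is given in
full.

We adopt the setting of \cite{BCRV1}. Points of Minkowski space are written
$x = (t,\bx)$. The relation $X \perp Y$ means that each point of $X$ is
spacelike to each point of $Y$; for compact sets it persists on small
neighborhoods. Double cones are the Poincar\'e transforms of the sets
$\{ |t| + |\bx| < R \}$. Let $\Dc_r$ be the space of real, smooth, compactly
supported, skew symmetric tensor fields of rank $r$, and let
$$
(\delta f)^{\mu_1 \dots \mu_{r-1}} \doteq
- r \, \partial_\nu f^{\nu \mu_1 \dots \mu_{r-1}} \, , \qquad
\Cc_1 \doteq \{ g \in \Dc_1 : \delta g = 0 \} \, .
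$$
If $g = \delta f$, one calls $f$ a co-primitive of $g$. The usual action
$f \mapsto f_P$ of $P \in \mathcal{P}_+^\uparrow$ commutes with $\delta$, and
for translations it reads $f_y(x) = f(x-y)$.

The electromagnetic field is a real linear map $F$ from $\Dc_2$ to hermitian
generators of a *-algebra $\fP$. It is subject to the homogeneous Maxwell
equation and to locality,
\begin{equation} \label{field}
F(\delta h) = 0 \ \ \text{for} \ h \in \Dc_3 \, , \qquad
[F(f_1), F(f_2)] = 0 \ \ \text{if} \ \supp f_1 \perp \supp f_2 \, .
\end{equation}
The intrinsic vector potential is the linear map $A : \Cc_1 \to \fP$ fixed by
$A(\delta f) \doteq F(f)$. This definition makes sense by the textbook
Poincar\'e lemma for compact supports:
\begin{equation} \label{global}
\Cc_1 = \delta \Dc_2 \, , \qquad
\{ f \in \Dc_2 : \delta f = 0 \} = \delta \Dc_3 \, .
\end{equation}
These equalities say nothing about the location of supports. For completeness
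they are checked in the appendix.

The main result of \cite{BCRV1} has two parts. The first concerns $\fP$.

\medskip \noindent
\textbf{Theorem A:} \
Let $g_1, g_2 \in \Cc_1$ with $\supp g_1 \perp \supp g_2$. Then
$$
[A(g_{1,y}), A(g_{2,y})] = [A(g_1), A(g_2)] \quad \text{for all} \ y \in \RR^4 \, ,
$$
and this commutator belongs to the center of $\fP$. It vanishes if the supports
lie in spacelike separated double cones.

\medskip
This theorem is proved in the next section. The second part, Theorem~B,
describes the universal algebra and is stated and proved in the third section.
A brief summary follows. We do not revisit the examples of vacuum and other
states in \cite[Sec.~3]{BCRV1}.

\section{Causal commutators}

We write $g = (g^0, \bg)$ and describe $f \in \Dc_2$ by the pair $(\be, \bmm)$
given by $e^i = -2 f^{0i}$ and $\epsilon_{ijk} m^k = 2 f^{ij}$. Then
$\delta g = 0$ is the continuity equation $\partial_t g^0 + \dv \bg = 0$, and
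$\delta f = g$ takes the form of the laws of Gauss and Amp\`ere,
\begin{equation} \label{ampere}
- \dv \be = g^0 \, , \qquad \partial_t \be + \curl \bmm = \bg \, .
\end{equation}
The idea is to prescribe $\bmm$ in a thin time slice and to let Amp\`ere's law
determine $\be$.

\medskip \noindent
\textbf{Lemma:} \
Let $\Rc$ be the spacelike complement of a point, or a double cone. Every
$g \in \Cc_1$ with support in $\Rc$ has a co-primitive with support in $\Rc$.

\medskip \noindent
\textit{Proof:} \
After a Poincar\'e transformation, $\Rc = \{ |t| < \tau(\bx) \}$ with
$\tau(\bx) = |\bx|$ or $\tau(\bx) = R - |\bx|$. Put
$\Rc_\varepsilon \doteq \{ |t| \leq \tau(\bx) - \varepsilon \}$ and fix a small
$\varepsilon > 0$ with $\supp g \subset \Rc_{3 \varepsilon}$.

Take any co-primitive $(\be_0, \bmm_0)$ of $g$ and put
$\ba \doteq \int \! dt \, \bmm_0$. By \eqref{ampere},
\begin{equation} \label{curl}
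\curl \ba = \int \! dt \, \bg \, .
\end{equation}
The right hand side vanishes on $W \doteq \{ \tau < 3 \varepsilon \}$, which is
a ball in the first case and the exterior of a ball in the second. So
$\ba = \nabla \phi$ on $W$. Replace $\ba$ by $\ba - \nabla (\chi \phi)$, where
$\chi$ is smooth, has support in $W$ and equals $1$ on
$\{ \tau \leq 2 \varepsilon \}$. The new $\ba$ still satisfies \eqref{curl},
and it has compact support in $\{ \tau \geq 2 \varepsilon \}$.

Now pick a test function $\rho$ with support in $[-\varepsilon, \varepsilon]$
and integral $1$, and define
\begin{equation} \label{formula}
\bmm(t,\bx) \doteq \rho(t) \, \ba(\bx) \, , \qquad
\be(t,\bx) \doteq \int_{-\infty}^t \! ds \, (\bg - \curl \bmm)(s,\bx) \, .
\end{equation}
The second equation in \eqref{ampere} holds by construction, and the first
follows from $\dv \bg = - \partial_t g^0$. Both $\bmm$ and $\bg - \curl \bmm$
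have compact support in $\Rc_\varepsilon$. By \eqref{curl}, the latter has
integral zero along each line $\RR \times \{ \bx \}$. Since these lines meet
$\Rc_\varepsilon$ in intervals, $\be$ too has compact support in
$\Rc_\varepsilon \subset \Rc$. \hfill $\square$

\medskip \noindent
\textit{Proof of Theorem A:} \
The last assertion is immediate from the lemma for double cones and
\eqref{field}. For the others we first show that, for $g \in \Cc_1$ and
$f \in \Dc_2$,
\begin{equation} \label{relative}
[A(g), F(f)] = 0 \quad \text{if} \quad \supp g \perp \supp f \, .
\end{equation}
For each $p \in \supp f$, the lemma provides a co-primitive of $g$ whose
support is spacelike to $p$, hence to a neighborhood $N_p$ of $p$. Thus $A(g)$
commutes with $F(f')$ whenever $\supp f' \subset N_p$. By a partition of unity,
$f$ is a finite sum of such functions $f'$, so \eqref{relative} holds.

Next, for $y \in \RR^4$ and $i = 1,2$, put
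$$
f_i^{\mu \nu}(x) \doteq \frac{1}{2} \int_0^1 \! ds \,
\big( y^\mu g_i^\nu - y^\nu g_i^\mu \big)(x - sy) \, .
$$
Since $\delta g_i = 0$, one has
$\delta f_i(x) = \int_0^1 ds \, \frac{d}{ds} \, g_i(x - sy) = g_{i,y}(x) - g_i(x)$.
The supports of $g_i$, $g_{i,y}$ and $f_i$ lie in $\supp g_i + [0,1] \, y$, and
for small $y$ these two sets are spacelike separated. Then \eqref{relative}
gives
$$
[A(g_{1,y}), A(g_{2,y})] - [A(g_1), A(g_2)]
= [F(f_1), A(g_{2,y})] + [A(g_1), F(f_2)] = 0 \, .
$$
The same applies to every translate of the pair $g_1, g_2$. So the function
$y \mapsto [A(g_{1,y}), A(g_{2,y})]$ is locally constant on $\RR^4$, hence
constant.

Finally, given $f \in \Dc_2$, choose $y$ such that the supports of $g_{1,y}$
and $g_{2,y}$ are spacelike to $\supp f$. By \eqref{relative}, $F(f)$ commutes
with $A(g_{1,y})$ and $A(g_{2,y})$, hence with their commutator, which equals
$[A(g_1), A(g_2)]$. As the operators $F(f)$ generate $\fP$, this commutator is
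central. \hfill $\square$

\medskip
Neither continuity nor covariance of $F$ has been used.

\section{The universal algebra}

Let $\fG_0$ be the group with generators $V(a,g)$, $a \in \RR$, $g \in \Cc_1$,
and the following relations from \cite{BCRV1}, where
$\lfloor X, Y \rfloor \doteq X Y X^{-1} Y^{-1}$:
\begin{align}
& V(a_1,g) V(a_2,g) = V(a_1 + a_2, g) \, , \label{r1} \\
& V(a_1, \delta f_1) V(a_2, \delta f_2) = V(1, a_1 \delta f_1 + a_2 \delta f_2)
&& \text{if} \ \supp f_1 \perp \supp f_2 \, , \label{r2} \\
& \lfloor V(a,g), \lfloor V(a_1,g_1), V(a_2,g_2) \rfloor \rfloor = 1
&& \text{if} \ \supp g_1 \perp \supp g_2 \, . \label{r3}
\end{align}
The generators stand for the exponentials $e^{iaA(g)}$, and \eqref{r3} is the
counterpart of Theorem~A. Let $\fV_0$ be the complex group algebra of $\fG_0$,
with $V^* = V^{-1}$ for $V \in \fG_0$.

\medskip \noindent
\textbf{Theorem B:} \
(i) The algebra $\fV_0$ has a largest C*-norm. Every family of unitaries on a
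Hilbert space obeying \eqref{r1} to \eqref{r3} defines a representation of the
completion $\fV$.

\noindent
(ii) For a double cone $\Oc$, let $\fV(\Oc)$ be the C*-subalgebra generated by
the $V(a,g)$ with $\supp g \subset \Oc$. These algebras form an isotonous,
local and Poincar\'e covariant net whose union is dense in $\fV$.

\noindent
(iii) The commutators $\lfloor V(a_1,g_1), V(a_2,g_2) \rfloor$ with
$\supp g_1 \perp \supp g_2$ are central, and not all of them are multiples of
$1$. So, of the Haag--Kastler axioms \cite{HK}, primitivity fails.

\medskip \noindent
\textit{Proof:} \
(i) As in \cite{BCRV1}, this is the construction of the full C*-algebra of a
discrete group. For $X = \sum_n c_n V_n$ with distinct $V_n \in \fG_0$, let
$\| X \|$ be the supremum of $\| \pi(X) \|$ over the unitary representations
$\pi$ of $\fG_0$. It is at most $\sum_n |c_n|$, and the regular representation
shows that it is at least $(\sum_n |c_n|^2)^{1/2}$. So it is a norm, and it has
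the stated properties by definition.

(ii) Isotony is clear, and density holds because each $g$ has support in some
double cone. Poincar\'e transformations permute the relations. Hence
$\alpha_P(V(a,g)) \doteq V(a,g_P)$ defines an action by automorphisms on
$\fG_0$, and so on $\fV$, with $\alpha_P(\fV(\Oc)) = \fV(P \Oc)$. If
$\supp g_i \subset \Oc_i$ and $\Oc_1 \perp \Oc_2$, the lemma gives
$g_i = \delta f_i$ with $\supp f_i \subset \Oc_i$. The right hand side of
\eqref{r2} is symmetric in the indices $1,2$, so $V(a_1,g_1)$ and $V(a_2,g_2)$
commute.

(iii) Centrality is relation \eqref{r3}. The trivial representation of $\fG_0$
sends all commutators to $1$, so it suffices to find a representation sending
one of those in (iii) to $-1$. We borrow from \cite[Sec.~4]{BCRV2} the idea of
treating connected components of supports non-linearly.

Let $r$ be the distance from the $x_3$-axis in $\RR^3$. Choose a smooth
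function $u$ with $u(r) = 1$ for $r \leq 2$, $u'(r) < 0$ for $2 < r < 3$ and
$u(r) = 0$ for $r \geq 3$. Choose also a test function $\rho$ with support
$[-1,1]$ and integral $1$. The curl of $\ba \doteq (0, 0, u(r) \rho(x_3))$ has
as support the solid torus $T = \{ 2 \leq r \leq 3, \ |x_3| \leq 1 \}$. Thus
$k_1 \doteq (0, \rho(t) \curl \ba) \in \Cc_1$ has the connected support
$S = [-1,1] \times T$. For $g \in \Cc_1$ put
$$
\ell(g) \doteq \int \! d^4x \ \ba \cdot \bg \, , \qquad
\lambda(g) \doteq
\begin{cases}
c & \text{if} \ g = c \, k_1 \ \text{on} \ S \, , \\
0 & \text{if there is no such} \ c \in \RR \, .
\end{cases}
$$
The functional $\lambda$ is homogeneous and vanishes unless
$S \subset \supp g$. The functional $\ell$ is linear. By \eqref{ampere},
$\ell(\delta f) = \int d^4x \, \bmm \cdot \curl \ba$, which vanishes if
$\supp f \perp S$, since $\supp f$ then misses $\RR \times T$.

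With the position and momentum operators $\mathsf{q}, \mathsf{p}$ on
$L^2(\RR)$, define
$$
U(a,g) \doteq \exp \big( ia \, (\lambda(g) \, \mathsf{q} + \ell(g) \, \mathsf{p}) \big) \, .
$$
These unitaries satisfy \eqref{r1}, and also \eqref{r3} because all their group
commutators are scalars. To check \eqref{r2}, let
$\supp f_1 \perp \supp f_2$. If one of these supports contains $S$, say the
first, then $\delta f_2 = 0$ on $S$ and $\ell(\delta f_2) = 0$, so both sides
of \eqref{r2} equal $U(a_1, \delta f_1)$. If neither contains $S$, then neither
does their union, since $S$ is connected. In that case $\lambda$ vanishes on
the span of $\delta f_1, \delta f_2$, and \eqref{r2} follows from the linearity
of $\ell$.

Now let $\gamma$ be the boundary of the rectangle
$\{ t = x_2 = 0, \ 0 \leq x_1 \leq 5, \ |x_3| \leq 3 \}$. It threads $T$ once
and keeps the distance $2$ from it. Put
$k_2^\mu(x) \doteq \oint_\gamma \sigma(x - y) \, dy^\mu$, where $\sigma$ is a
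test function of integral $\pi$, supported within Euclidean distance $1/4$ of
the origin. Then $k_2 \in \Cc_1$ and $\supp k_2 \perp S$, so
$\lambda(k_2) = 0$. The circulation of $\ba$ along $\gamma$, and along its
translates by points of $\supp \sigma$, is $1$ for a suitable orientation, so
$\ell(k_2) = \pi$. Since $\lambda(k_1) = 1$, the Weyl relations give
$\lfloor U(1,k_1), U(1,k_2) \rfloor = -1$. \hfill $\square$

\section{Summary}

We have proved the centrality of causal commutators and the basic properties of
the universal algebra without homology or cohomology theory. The geometric
content of Theorem~A is formula \eqref{formula}. A conserved test current which
is spacelike to a point has a time integral whose vector potential is a pure
gauge near that point. Once this gauge term is removed, Amp\`ere's law produces
a co-primitive which is spacelike to the point as well. Exchanging the inside
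and the outside of the ball yields the locality of the net.

\section*{Appendix}

We verify the standard equalities \eqref{global}. The inclusions ``$\supset$''
follow from $\delta^2 = 0$. Below, $\rho$ is any test function on $\RR$ with
integral $1$.

Let $g \in \Cc_1$. The field $\bb \doteq \int dt \, \bg$ is divergence free, so
$\curl ( s \, \bb(s\bx) \times \bx ) = \partial_s ( s^2 \bb(s\bx) )$. Hence
$\ba(\bx) \doteq \int_0^1 ds \, s \, \bb(s\bx) \times \bx$ satisfies
\eqref{curl}. Outside a large ball, $\ba$ is curl-free and thus equals some
$\nabla \phi$. Subtracting $\nabla(\chi \phi)$, where $\chi$ has support in
that exterior region and equals $1$ near infinity, we obtain a solution of
\eqref{curl} with compact support. Formula \eqref{formula} then gives a
co-primitive of $g$.

Next, let $f = (\be, \bmm)$ with $\delta f = 0$. Then $\int dt \, \bmm$ is
curl-free and has compact support, so it equals $\nabla \phi$ for some test
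function $\phi$ on $\RR^3$. The field
$\bw \doteq \int_{-\infty}^t ds \, (\bmm - \rho \nabla \phi)$ has compact
support. Define $h \in \Dc_3$ by $6 h^{0ij} = - \epsilon_{ijk} w^k$ and
$6 h^{123} = - \rho \phi$. Since $\partial_t \be = - \curl \bmm$, one finds
$$
\delta h = \big( - \curl \bw \, , \ \partial_t \bw + \rho \nabla \phi \big)
= (\be, \bmm) = f \, .
$$

\begin{thebibliography}{9}

\bibitem{Be} M.~Benini, Optimal space of linear classical observables for
Maxwell $k$-forms via spacelike and timelike compact de Rham cohomologies,
J.\ Math.\ Phys.\ {\bf 57} (2016) 053502, arXiv:1401.7563.

\bibitem{BT} R.~Bott and L.~W.~Tu, {\it Differential Forms in Algebraic
Topology}, Springer, New York, 1982.

\bibitem{BCRV1} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, The universal
C*-algebra of the electromagnetic field, Lett.\ Math.\ Phys.\ {\bf 106} (2016)
269--285, arXiv:1506.06603.

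\bibitem{BCRV2} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, The universal
C*-algebra of the electromagnetic field II. Topological charges and spacelike
linear fields, Lett.\ Math.\ Phys.\ {\bf 107} (2017) 201--222,
arXiv:1610.03302.

\bibitem{BCRV3} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, Linking
numbers in local quantum field theory, Lett.\ Math.\ Phys.\ {\bf 109} (2019)
829--842, arXiv:1808.10167.

\bibitem{HK} R.~Haag and D.~Kastler, An algebraic approach to quantum field
theory, J.\ Math.\ Phys.\ {\bf 5} (1964) 848--861.

\bibitem{Ro} J.~E.~Roberts, A survey of local cohomology, in {\it Mathematical
Problems in Theoretical Physics}, Lecture Notes in Physics {\bf 80}, Springer,
Berlin, 1978.

\end{thebibliography}

\end{document}
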